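\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\sH}{\mathsf H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Transversal local rigidity on Heisenberg nilmanifolds]{A short proof of transversal local rigidity for Diophantine $\Z^2$ actions on Heisenberg nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

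\begin{document}

\begin{abstract}
We give a short proof of the theorem of Damjanovi\'c and Tanis that Diophantine $\Z^2$ actions on Heisenberg nilmanifolds are transversally locally rigid. One explicit series gives the tame splitting of the cohomology. Kakutani's fixed point theorem selects the parameter before the KAM iteration starts, so the iteration involves no parameter. The perturbed family only needs to be continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the absence of hyperbolicity, perturbations of abelian actions are usually studied by the KAM method. Moser \cite{Moser} used it for commuting circle maps near simultaneously Diophantine rotations, and Petkovi\'c \cite{P} extended his result to tori. For certain parabolic $\R^2$ actions, Damjanovi\'c and Katok \cite{DK} and Damjanovi\'c \cite{D} proved \emph{transversal local rigidity}: the action lies in a finite dimensional family, and a smooth conjugate of it can be found in every nearby family. Damjanovi\'c and Tanis \cite{DT} obtained the same property in discrete time, for $\Z^2$ actions by translations on Heisenberg nilmanifolds. Our purpose is to reprove their theorem. We know of no earlier proof besides theirs.

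The proof in \cite{DT} has a linear and a nonlinear part. The linear part describes the infinitely many obstructions to the cohomological equation in each Schr\"odinger representation, estimates them, builds a projection that removes them, and then passes from functions to vector fields. The nonlinear part runs a KAM scheme on the whole family. At every step it controls two derivatives in the parameter and corrects the parameter by the implicit function theorem. Convergence is quoted from \cite{DK}.

We simplify both parts. In the linear part the obstructions are never used. In a suitable Schr\"odinger model the two generators are unit shifts in two different variables. Gluing the forward and backward Birkhoff series of one generator by a cutoff gives a left inverse of its coboundary operator, defined on all Schwartz functions and commuting with the other generator. The splitting then takes two lines of algebra, for functions and vector fields alike.

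In the nonlinear part the parameter is chosen only once. The rotation vectors of the invariant measures of an action form a convex set that varies upper semicontinuously. By Kakutani's theorem, some member of the perturbed family has an invariant measure for which $4n-1$ of the $4n$ rotation coordinates are the unperturbed ones. This condition survives conjugation, and together with commutativity it makes the constant term negligible at each KAM step. What remains is an iteration for a single action, governed by two inequalities. We prove its convergence in full.

Several ingredients are borrowed. The one-sided series appear in \cite[Section 2.3]{DT}, where they are applied to functions with vanishing obstructions. They are discrete analogues of the Green operators of Flaminio and Forni \cite{FF}. Our algebra follows the pattern of the Poincar\'e lemma with compact supports; see Cosentino and Flaminio \cite{CF} for the cohomology in continuous time. The treatment of the toral Fourier modes, and the use of commutativity to get a quadratic error, are those of \cite{Moser}. Controlling the constant term by the rotation number is classical on the circle \cite{Herman, Moser}. Karaliolios \cite{Kar} showed that on tori one invariant measure is enough, and we use his argument; see also \cite{P}. Kakutani's theorem takes the place that the intermediate value theorem has for families of circle maps.

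\subsection{Setting}\label{setting}
Fix $n\ge2$. The Heisenberg Lie algebra is $\h=\fv\oplus\R Z$, where $\fv=\R^{2n}$ has basis $X_1,\dots,X_n,\Lambda_1,\dots,\Lambda_n$ and the nonzero brackets are given by $[X_j,\Lambda_j]=Z$. Thus $[a,b]=\omega(a,b)Z$, and $\omega$ is a symplectic form on $\fv$. In the simply connected group $\sH$ we have
\[
\exp a\,\exp b=\exp(a*b),\qquad a*b:=a+b+\tfrac12[a,b].
\]
Let $\Gamma=\exp(\Z^{2n}+\frac12\Z Z)$ and $M=\Gamma\backslash\sH$. This is a circle bundle over $\T^{2n}$.

Let $\tau,\eta\in\R^n$ satisfy $\tau\cdot\eta=0$ and, for some $c,\gamma>0$,
\[
\dist(k\cdot\tau,\Z)\ge c|k|^{-2\gamma},\qquad \dist(k\cdot\eta,\Z)\ge c|k|^{-2\gamma}\qquad(k\in\Z^n\setminus\{0\}).
\]
Dirichlet's theorem forces $2\gamma\ge n\ge 2$. Put $Y_1=\sum\tau_jX_j$ and $Y_2=\sum\eta_j\Lambda_j$. These vectors commute, are linearly independent, and satisfy
\begin{equation}\label{dioph}
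\max_{j=1,2}\dist(m\cdot Y_j,\Z)\ge c|m|^{-2\gamma}\qquad(m\in\Z^{2n}\setminus\{0\}).
\end{equation}
We study the $\Z^2$ action $\rho$ generated by
\[
T_j(x)=x\exp Y_j,\qquad j=1,2.
\]
Since $\omega(Y_1,Y_2)=0$, we can complete $Y_1,Y_2$ to a symplectic basis $Y_1,\dots,Y_n$, $W_1,\dots,W_n$ of $\fv$:
\begin{equation}\label{basis}
[Y_j,W_k]=\delta_{jk}Z,\qquad [Y_j,Y_k]=[W_j,W_k]=0.
\end{equation}

We write $|f|_r$ for the $C^r$ norm, with $r$ an integer. We write $\|f\|_s=\|(I+\triangle)^{s/2}f\|_{L^2}$ for the Sobolev norm, where $\triangle=-Z^2-\sum(X_j^2+\Lambda_j^2)$. The Haar average is $\Ave f$, and $C_0^\infty$ denotes smooth functions of zero average. Constants $C$, $C_r$, $C_s$ depend only on the data just fixed and on their subscripts.

\subsection{Results on cohomological rigidity}
We treat two kinds of coefficients together:
\[
V=\R,\quad N_j=0,\quad \nu=1;\qquad\text{or}\qquad V=\h,\quad N_j=\ad Y_j,\quad \nu=2.
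\]
In both cases $N_jN_k=0$. On $C^\infty(M,V)$ define the commuting operators
\[
A_jf=(I+N_j)\,f\circ T_j,\qquad L_j=A_j-I\qquad(j=1,2).
\]
They commute with $\Ave$ and are bounded in each of the norms above. The space $C^\infty(M,\h)$ is the space of smooth vector fields, and there $A_j$ is the pull-back by $T_j$. (Using push-forwards amounts to replacing $Y_j$ by $-Y_j$, which preserves the hypotheses.) For $f\in C^\infty(M,V)$ and $u=(u_1,u_2)\in C^\infty(M,V)^2$, the coboundary operators are
\[
\dd_1f=(L_1f,L_2f),\qquad \dd_2u=L_2u_1-L_1u_2.
\]
The first cohomology is $\operatorname{Ker}\dd_2/\operatorname{Im}\dd_1$. It is called \emph{constant} if it coincides with the cohomology of the subcomplex of constant functions.

\begin{theorem}[{\cite[Theorem 1.1]{DT}}]\label{thm:coh}
The first cohomology of $\rho$ is constant, both with coefficients in smooth functions and with coefficients in smooth vector fields. Its dimension is $2$ and $4n-1$, respectively. In both cases $\dd_1$ and $\dd_2$ have tame inverses on their images: there are linear maps $\dd_j^*$ and a number $\sigma_0$ such that $\dd_j\dd_j^*\psi=\psi$ and $\|\dd_j^*\psi\|_s\le C_s\|\psi\|_{s+\sigma_0}$ for all $\psi\in\operatorname{Im}\dd_j$ and $s\ge0$.
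\end{theorem}

This will follow from a splitting that applies to all pairs, whether or not they are cocycles.

\begin{theorem}\label{thm:split}
There are linear operators
\[
K:C_0^\infty(M,V)^2\to C_0^\infty(M,V),\qquad R:C_0^\infty(M,V)\to C_0^\infty(M,V)^2
\]
such that
\begin{equation}\label{split}
u=\dd_1Ku+R\,\dd_2u
\end{equation}
for all $u\in C_0^\infty(M,V)^2$, and such that for all $s\ge0$,
\[
\|Ku\|_s\le C_s\|u\|_{s+2\gamma\nu},\qquad \|R\phi\|_s\le C_s\|\phi\|_{s+\nu\max\{2\gamma,4\}}.
\]
\end{theorem}

\begin{remark}
For $V=\R$, the function $P=Ku$ satisfies the estimates of \cite[Theorems 1.2 and 1.3]{DT}. The loss $\max\{2\gamma,5n/2+1+\epsilon\}$ there becomes $\max\{2\gamma,4\}$. The second of those theorems also asks for $P$ to be nonconstant, which its estimates allow only if $u\ne0$. If $u\neq0$ and $Ku=0$, then $\dd_2u\ne0$, and one can take for $P$ a fixed nonconstant function multiplied by $\|\dd_2u\|_0$.
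\end{remark}

\subsection{Transversal local rigidity result}
For $f\in C^\infty(M,\h)$ and $u\in C^\infty(M,\h)^2$ put
\[
E_f(x)=x\exp f(x),\qquad T_j^u=T_j\circ E_{u_j}.
\]
A smooth action near $\rho$ has generators $T_1^u,T_2^u$ for a unique small $u$, which we call its \emph{displacement}. The $C^r$ distance between two such actions is the $C^r$ distance between their displacements. If the generators are written as $x\exp(Y_j+F_j(x))$, as in \cite{DT}, then
\begin{equation}\label{uF}
u_j=(Y_j+F_j)*(-Y_j)=F_j+\tfrac12[Y_j,F_j].
\end{equation}
So $u$ and $F$ differ by a fixed linear isomorphism and give equivalent distances.

The family considered in \cite{DT} consists of the actions generated by translations $x\mapsto x\exp(Y_j+F_j)$, where $F_1,F_2\in\fv$ are small and $[Y_1+F_1,Y_2+F_2]=0$. In Section~\ref{family} we write it as $\{\rho^\la\}$, with $\la$ near $0$ in a vector space $\cP$ of dimension $4n-1$, and $\rho^0=\rho$.

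\begin{theorem}\label{thm:main}
The action $\rho$ is transversally locally rigid with respect to $\{\rho^\la\}$. More precisely, there are an integer $l$ and constants $\e_0,b,C>0$ with the following property. Let $0<\e\le\e_0$ and $B=\{\la\in\cP:|\la|\le b\e\}$. Let $\{\tilde\rho^\la\}_{\la\in B}$ be smooth $\Z^2$ actions on $M$ such that
\begin{enumerate}
\item $\tilde\rho^\la$ is $\e$-close to $\rho^\la$ in $C^l$ for each $\la\in B$;
\item the generators of $\tilde\rho^\la$ depend continuously on $\la$ in the $C^0$ topology.
\end{enumerate}
Then there are $\bar\la\in B$ and a $C^\infty$ diffeomorphism $h$, which is $C\e$-close to the identity in $C^1$, such that $h\circ\rho(g)=\tilde\rho^{\bar\la}(g)\circ h$ for all $g\in\Z^2$.
\end{theorem}

A family defined on a fixed ball can be restricted to $B$ once $\e$ is small. So this contains \cite[Theorem 1.7]{DT} and its quantitative form \cite[Theorem 3.10]{DT}, where the perturbation is also assumed to be $C^1$ small in $\la$.

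\begin{remark}
The proofs apply to any commuting, linearly independent $Y_1,Y_2\in\fv$ that satisfy \eqref{dioph}. They also apply to any lattice in $\sH$, with $m$ in \eqref{dioph} running over the nontrivial characters of the base torus. The lattice matters otherwise only through a lower bound for the number $|\hbar|$ in Section~\ref{reps}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{part1} proves Theorem~\ref{thm:split}. In Section~\ref{const} we add the constants and obtain Theorem~\ref{thm:coh}. Sections~\ref{commop}--\ref{scheme} prove a conjugacy theorem for a single action, and Section~\ref{choice} deduces Theorem~\ref{thm:main}. No result of \cite{DT} or \cite{DK}, and no Nash--Moser theorem, is used. Beyond basic facts on Sobolev spaces, we quote the Stone--von Neumann theorem, Kakutani's theorem, and the calculus inequalities listed in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:split}}\label{part1}

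In this section we complexify $V$. This is harmless: $\dd_1$ and $\dd_2$ are real, so at the end we may replace $Ku$ and $R\phi$ by their real parts.

\subsection{Representation spaces}\label{reps}
The central circle splits $L^2(M)$ into eigenspaces on which $Z=i\hbar$, with $\hbar\in4\pi\Z$. The eigenspace with $\hbar=0$ is $L^2(\T^{2n})$, the sum of the lines spanned by the characters $e^{2\pi i\,m\cdot x}$. For $\hbar\neq0$ we apply the Stone--von Neumann theorem \cite[Chapter 1]{Folland} in the basis \eqref{basis}. It says that the eigenspace is an orthogonal sum of $\sH$-invariant subspaces, each unitarily equivalent to $L^2(\R^n,dy)$ with
\[
Y_j=\partial/\partial y_j,\qquad W_j=i\hbar y_j,\qquad Z=i\hbar.
\]

All these components are orthogonal for every Sobolev inner product. After tensoring with $V$ they are invariant under $A_1$ and $A_2$. It therefore suffices to construct $K$ and $R$ in each nonconstant component, with bounds independent of the component. Summing the squares of the bounds then gives the estimates on $M$, and shows that $Ku$ and $R\phi$ are smooth.

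\subsection{Finite dimensional representations}
Consider $Ve^{2\pi i\,m\cdot x}$ with $m\ne0$. Here $\triangle=4\pi^2|m|^2$ and $L_j=(\zeta_j-1)I+\zeta_jN_j$, where $\zeta_j=e^{2\pi i\,m\cdot Y_j}$. Choose $j$ attaining the maximum in \eqref{dioph}. Then $L_j$ has the inverse
\[
G=(\zeta_j-1)^{-1}I-\zeta_j(\zeta_j-1)^{-2}N_j,
\]
which commutes with $L_1,L_2$ and has norm at most $C|m|^{2\gamma\nu}$. Put $Ku=Gu_j$. Put $R\phi=(0,-G\phi)$ if $j=1$, and $R\phi=(G\phi,0)$ if $j=2$. Then \eqref{split} holds, and both operators lose at most $2\gamma\nu$ derivatives.

\subsection{Schr\"odinger representations}
Let $s\ge0$ be an integer. By ellipticity of $\triangle$ and the Poincar\'e--Birkhoff--Witt theorem, $\|f\|_s$ is equivalent on $M$ to the sum of the norms $\|Z^qW^\beta Y^\alpha f\|_{L^2}$ with $q+|\beta|+|\alpha|\le s$. Since $|\hbar|\ge1$, in the model this reads
\begin{equation}\label{norm}
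\|f\|_s\asymp\sum_{|\alpha|\le s}\big\|p^{s-|\alpha|}\,\partial^\alpha f\big\|_{L^2(\R^n)},\qquad p(y):=|\hbar|(1+|y|),
\end{equation}
with constants independent of the component. In particular, the smooth vectors are the Schwartz functions. If $\mathbf e_j$ is the $j$th unit vector of $\R^n$, then
\[
A_j^kf(y)=(I+kN_j)f(y+k\mathbf e_j)\qquad(k\in\Z,\ j=1,2).
\]

Fix a smooth function $\chi$ on $\R$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For a $V$-valued Schwartz function $f$ define
\[
G_jf=-\chi(y_j)\sum_{k\ge0}A_j^kf+\big(1-\chi(y_j)\big)\sum_{k<0}A_j^kf.
\]

\begin{lemma}\label{lem:green}
For every integer $s\ge0$ we have $\|G_jf\|_s\le C_s\|f\|_{s+2\nu}$. Moreover $G_jL_j=I$ and $G_1L_2=L_2G_1$.
\end{lemma}

\begin{proof}
The $k$th term is supported in $\{y_j\ge-1\}$ if $k\ge0$, and in $\{y_j\le1\}$ if $k<0$. In either case $|y_j|+|k|\le|y_j+k|+2$ on the support. Hence there
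\[
p(y)\le Cp(y+k\mathbf e_j)\qquad\text{and}\qquad 1+|k|\le Cp(y+k\mathbf e_j),
\]
and so for $0\le q\le s$,
\[
p(y)^q\le C_s(1+|k|)^{-2\nu}\,p(y+k\mathbf e_j)^{q+2\nu}.
\]
The derivatives of $\chi$ are bounded, $p\ge1$, and $I+kN_j$ has norm at most $C(1+|k|)^{\nu-1}$. By \eqref{norm} and the Leibniz rule, the $k$th term has $\|\cdot\|_s$ norm at most $C_s(1+|k|)^{-\nu-1}\|f\|_{s+2\nu}$. Summing over $k$ gives the estimate.

Since $A_j^kf\to0$ pointwise as $|k|\to\infty$, the two series for $G_jL_jf$ telescope, and $G_jL_jf=\chi f+(1-\chi)f=f$. Finally, $A_2$ commutes with $A_1$ and with multiplication by $\chi(y_1)$, hence with $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
In each Schr\"odinger component put
\[
Ku=G_1u_1,\qquad R\phi=\big(G_2(\phi-L_1G_1\phi),\,-G_1\phi\big).
\]
To check \eqref{split}, let $\phi=\dd_2u$ and $\psi=u-\dd_1Ku$. By Lemma~\ref{lem:green} and the identity $\dd_2\psi=\phi$,
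\begin{gather*}
\psi_2=u_2-L_2G_1u_1=G_1(L_1u_2-L_2u_1)=-G_1\phi,\\
\psi_1=G_2L_2\psi_1=G_2(\phi+L_1\psi_2).
\end{gather*}
So $\psi=R\phi$. On the sum of the Schr\"odinger components, $K$ loses at most $2\nu\le2\gamma\nu$ derivatives and $R$ at most $4\nu$. This holds for integer $s$ by Lemma~\ref{lem:green}, and then for all $s\ge0$ by interpolation. Adding the operators from the finite dimensional components finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Constant cohomology and the splitting for vector fields}\label{const}
Let $V=\h$. On constants $L_j=\ad Y_j$, so $\dd_1$ and $\dd_2$ take central values. By \eqref{basis},
\[
\dd_1W_1=(Z,0),\qquad \dd_1W_2=(0,Z),\qquad \dd_2(W_2,0)=Z.
\]
Hence $\cP:=\{a\in\fv^2:\dd_2a=0\}$ has dimension $4n-1$, and
\begin{equation}\label{decomp}
\h^2=(\R Z)^2\oplus\cP\oplus\R(W_2,0).
\end{equation}
Let $\Pi$ be the projection onto $\cP$ in this decomposition. Writing $z(\cdot)$ for the coefficient of $Z$, extend $K$ and $R$ to constants by
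\[
Ka=z(a_1)W_1+z(a_2)W_2,\qquad R\phi=z(\phi)(W_2,0).
\]
On $\h^2$, the maps $\dd_1K$ and $R\,\dd_2$ are the projections onto the first and third summands of \eqref{decomp}. With Theorem~\ref{thm:split} this gives, for every smooth pair $u$,
\begin{equation}\label{fullsplit}
u=\dd_1Ku+\Pi\Ave u+R\,\dd_2u.
\end{equation}
The same formula holds for $V=\R$ if we take $\Pi=I$ and extend $K$ and $R$ by zero.

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
The image of $\Pi$ consists of constant cocycles, and $\Pi\Ave\dd_1f=\Pi\dd_1\Ave f=0$. So by \eqref{fullsplit}, the map $\Pi\Ave$ identifies both the first cohomology and that of the constants with the image of $\Pi$. The same formula gives $\dd_1K\dd_1=\dd_1$ and $\dd_2R\,\dd_2=\dd_2$. Take $\dd_1^*=K$ and $\dd_2^*=R$.
\end{proof}

From now on $V=\h$. By Theorem~\ref{thm:split} and the Sobolev embedding theorem, we can fix an integer $\sigma\ge1$ such that
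\begin{equation}\label{tame}
|Ku|_{r+1}\le C_r|u|_{r+\sigma}\quad(r\ge0),\qquad |R\phi|_0\le C|\phi|_\sigma.
\end{equation}

\subsection{The finite dimensional family}\label{family}
Every $F\in\fv^2$ can be written uniquely as $\la+q(W_2,0)$ with $\la\in\cP$ and $q\in\R$. Since $\dd_2\la=0$,
\[
\omega(Y_1+F_1,Y_2+F_2)=\omega(\la_1,\la_2)-q\big(1+\omega(\la_2,W_2)\big).
\]
The small $F$ for which this vanishes are therefore
\[
F^\la=\la+\frac{\omega(\la_1,\la_2)}{1+\omega(\la_2,W_2)}\,(W_2,0),\qquad \la\in\cP\text{ small}.
\]
Let $\rho^\la$ be generated by the maps $x\mapsto x\exp(Y_j+F_j^\la)$. By \eqref{uF}, its displacement $u^\la$ is constant and differs from $F^\la$ by a central pair, and
\begin{equation}\label{ula}
\Pi u^\la=\la,\qquad |u^\la|\le C|\la|.
\end{equation}

\subsection{The commutator operator}\label{commop}
The definitions give two composition rules:
\begin{equation}\label{rules}
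E_f\circ E_g=E_{g*(f\circ E_g)},\qquad E_f\circ T_j=T_j\circ E_{A_jf}.
\end{equation}
We fix $\kappa\in(0,1)$ small enough for \eqref{comp} in the appendix and for the next lemma.

\begin{lemma}\label{lem:comm}
If $|u|_1\le\kappa$ and $T_1^u,T_2^u$ commute, then $|\dd_2u|_0\le C|u|_1^2$.
\end{lemma}

\begin{proof}
Since $M$ is compact, the maps $a\mapsto x\exp a$, $x\in M$, are all injective on one neighborhood of $0$ in $\h$. So for small $\kappa$, commutativity and \eqref{rules} give
\[
u_2*\big((A_2u_1)\circ E_{u_2}\big)=u_1*\big((A_1u_2)\circ E_{u_1}\big).
\]
By \eqref{mvt}, the two sides equal $u_2+A_2u_1$ and $u_1+A_1u_2$ up to errors of size $C|u|_1^2$. The difference of these two sums is $\dd_2u$.
\end{proof}

\subsection{The conjugation operator}

\begin{definition}
A pair $u\in C^\infty(M,\h)^2$ is \emph{balanced} if $T_1^u$ and $T_2^u$ are commuting diffeomorphisms with a common invariant Borel probability measure $\mu$ such that
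\[
\int_M\Pi u\,d\mu=0.
\]
\end{definition}

The $\fv$-component of $Y_j+\int u_j\,d\mu$ is the rotation vector of $(T_j^u,\mu)$ over the base torus. So this is the condition on $4n-1$ rotation coordinates described in the introduction. No regularity of $\mu$ is required.

\begin{lemma}\label{lem:conj}
Let $v\in C^\infty(M,\h)$ and $|u|_1,|v|_1\le\kappa$. Define $u'$ by
\begin{equation}\label{uprime}
u_j'\circ E_v=(-v)*u_j*\big((A_jv)\circ E_{u_j}\big),\qquad j=1,2.
\end{equation}
Then $T_j^{u'}=E_v\circ T_j^u\circ E_v^{-1}$, and
\begin{align}
|u'\circ E_v-u-\dd_1v|_0&\le C(|u|_1+|v|_1)^2,\label{conj0}\\
|u'|_r&\le C_r(|u|_r+|v|_r)\qquad(r\ge1).\label{conjr}
\end{align}
If $u$ is balanced with measure $\mu$, then $u'$ is balanced with measure $(E_v)_*\mu$.
\end{lemma}

\begin{proof}
By \eqref{rules}, formula \eqref{uprime} gives $T_j^{u'}\circ E_v=E_v\circ T_j^u$. Expanding the products in \eqref{uprime} and applying \eqref{mvt} to $A_jv$ gives \eqref{conj0}. By \eqref{prod} and \eqref{comp}, the right side of \eqref{uprime} has $C^r$ norm at most $C_r(|u|_r+|v|_r)$. In particular its $C^1$ norm is at most $C$. Composing with $E_v^{-1}$ and using \eqref{comp} again gives \eqref{conjr}.

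Modulo the center, \eqref{uprime} reads $u_j'\circ E_v\equiv u_j+v\circ T_j^u-v$. The function $v\circ T_j^u-v$ has zero integral with respect to $\mu$, and $\Pi$ annihilates central pairs. Hence $\int\Pi u'\circ E_v\,d\mu=\int\Pi u\,d\mu=0$.
\end{proof}

\subsection{The iterative scheme}\label{scheme}
Let $S_t$ be the smoothing operators of \eqref{smooth}.

\begin{proposition}\label{prop:step}
There is $\kappa_1\in(0,\kappa]$ with the following property. Let $u$ be balanced with $|u|_\sigma\le\kappa_1$, let $t\ge1$, and put $v=-S_tKu$. Then $|v|_1\le\kappa$, the pair $u'$ of Lemma~\ref{lem:conj} is balanced, and
\begin{align}
|v|_{r+1}&\le C_r|u|_{r+\sigma}&&(r\ge0),\label{stepv}\\
|u'|_r&\le C_rt^\sigma|u|_r&&(r\ge\sigma),\label{stephigh}\\
|u'|_\sigma&\le C_rt^{2\sigma}\big(|u|_\sigma^2+t^{-r}|u|_r\big)&&(r\ge\sigma).\label{steplow}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{stepv} follows from \eqref{tame} and \eqref{smooth}. It gives $|v|_1\le C|u|_\sigma\le\kappa$ if $\kappa_1$ is small, so Lemma~\ref{lem:conj} applies. Let $r\ge\sigma$. Since $|Ku|_{r-\sigma}\le C_r|u|_r$, we also get from \eqref{smooth}
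\begin{equation}\label{vbounds}
|v|_r\le C_rt^\sigma|u|_r,\qquad |v+Ku|_0\le C_rt^{\sigma-r}|u|_r.
\end{equation}
The first of these bounds and \eqref{conjr} give \eqref{stephigh}.

Put $\mathcal E=t^\sigma(|u|_\sigma^2+t^{-r}|u|_r)$. By \eqref{fullsplit},
\[
u'\circ E_v-\Pi\Ave u=(u'\circ E_v-u-\dd_1v)+\dd_1(v+Ku)+R\,\dd_2u.
\]
Each of the three terms on the right has $C^0$ norm at most $C_r\mathcal E$. For the first, use \eqref{conj0}. For the second, use \eqref{vbounds}. For the third, \eqref{tame}, \eqref{interp} and Lemma~\ref{lem:comm} give
\[
|R\,\dd_2u|_0\le C|\dd_2u|_\sigma\le C_r\big(t^\sigma|\dd_2u|_0+t^{\sigma-r}|u|_r\big)\le C_r\mathcal E.
\]
Thus $|u'-\Pi\Ave u|_0\le C_r\mathcal E$.

Now apply $\Pi$ to $u'-\Pi\Ave u$ and integrate against the measure that makes $u'$ balanced. The result is $-\Pi\Ave u$. So $|\Pi\Ave u|\le C_r\mathcal E$, and therefore $|u'|_0\le C_r\mathcal E$. Inserting this and \eqref{stephigh} into $|u'|_\sigma\le C_r(t^\sigma|u'|_0+t^{\sigma-r}|u'|_r)$ gives \eqref{steplow}.
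\end{proof}

\begin{theorem}\label{thm:single}
Let $l=13\sigma$. There are $\e_1,C>0$ such that, for every balanced $u$ with $|u|_l\le\e_1$, there is a $C^\infty$ diffeomorphism $h$, which is $C|u|_l$-close to the identity in $C^1$, with $h\circ T_j=T_j^u\circ h$ for $j=1,2$.
\end{theorem}

\begin{proof}
Let $C_*\ge1$ bound the constants in \eqref{stephigh} and \eqref{steplow} for $r=l$. Put
\[
\theta_0=4C_*^2,\qquad\theta_{k+1}=\theta_k^{3/2},\qquad\delta=\theta_0^5\,|u|_l,
\]
and take $\e_1$ so small that $\delta\le\kappa_1$. Starting from $u^{(0)}=u$, apply Proposition~\ref{prop:step} to $u^{(k)}$ with $t^\sigma=\theta_k$. Call the output $v^{(k)}$ and $u^{(k+1)}$. We claim that
\begin{equation}\label{induct}
|u^{(k)}|_\sigma\le\delta\theta_k^{-5},\qquad |u^{(k)}|_l\le\delta\theta_k^{3},
\end{equation}
so that the process never stops. This holds for $k=0$. If it holds for $k$, then, since $2C_*\le\theta_k^{1/2}$ and $\delta\le1$,
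\begin{align*}
|u^{(k+1)}|_\sigma&\le C_*\theta_k^2\big(\delta^2\theta_k^{-10}+\theta_k^{-13}\delta\theta_k^3\big)\le2C_*\delta\theta_k^{-8}\le\delta\theta_{k+1}^{-5},\\
|u^{(k+1)}|_l&\le C_*\delta\theta_k^4\le\delta\theta_{k+1}^3.
\end{align*}

Next fix any $r\ge\sigma$. By \eqref{stephigh}, each step multiplies $\theta_k^{-3}|u^{(k)}|_{2r}$ by at most $C_{2r}\theta_k^{-1/2}$, which tends to $0$. So $|u^{(k)}|_{2r}=O(\theta_k^3)$. With \eqref{induct} and the second inequality of \eqref{interp}, this gives $|u^{(k)}|_r=O(\theta_k^{-1})$. By \eqref{stepv} and \eqref{induct},
\begin{equation}\label{sums}
\sum_k|v^{(k)}|_1\le C\delta,\qquad\sum_k|v^{(k)}|_r<\infty\quad\text{for every }r.
\end{equation}

It remains to compose the conjugacies. Put $w^{(0)}=0$ and
\[
w^{(k+1)}=w^{(k)}*\big(v^{(k)}\circ E_{w^{(k)}}\big),
\]
so that $E_{w^{(k+1)}}=E_{v^{(k)}}\circ E_{w^{(k)}}$. As long as $|w^{(k)}|_1\le\kappa$, \eqref{prod} and \eqref{comp} give
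\[
|w^{(k+1)}-w^{(k)}|_r\le C_r|v^{(k)}|_r\big(1+|w^{(k)}|_r\big)\qquad(r\ge1).
\]
Take $r=1$ and decrease $\e_1$ if necessary. Induction and \eqref{sums} show that $|w^{(k)}|_1\le C\delta\le\kappa$ for all $k$. For general $r$, the numbers $1+|w^{(k)}|_r$ are then bounded by the convergent product $\prod_q(1+C_r|v^{(q)}|_r)$, so the increments are summable in $C^r$. Hence $w^{(k)}$ converges in $C^\infty$ to some $w$ with $|w|_1\le C\delta\le\kappa$.

Letting $k\to\infty$ in $E_{w^{(k)}}\circ T_j^u=T_j^{u^{(k)}}\circ E_{w^{(k)}}$ gives $E_w\circ T_j^u=T_j\circ E_w$. Take $h=E_w^{-1}$. Then $h=E_g$ with $g=-w\circ E_w^{-1}$, and $|g|_1\le C\delta$ by \eqref{comp}.
\end{proof}

\subsection{The choice of the parameter}\label{choice}
Kakutani's theorem \cite{Kak} states the following. Let $B$ be a nonempty compact convex subset of a Euclidean space. Let $\Psi$ assign to each point of $B$ a nonempty convex subset of $B$, and suppose that $\Psi$ has closed graph. Then $\bar\la\in\Psi(\bar\la)$ for some $\bar\la\in B$.

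\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $l=13\sigma$, and let $b$ be the operator norm of $\Pi$. Let $\tilde u^\la$ be the displacement of $\tilde\rho^\la$, so that $|\tilde u^\la-u^\la|_l\le\e$. Let $\mathcal M_\la$ be the set of $\tilde\rho^\la$-invariant Borel probability measures. It is convex. It is nonempty, by averaging a point mass over large squares in $\Z^2$ and taking a weak limit. For $\la\in B$ put
\[
\Psi(\la)=\Big\{\la-\int_M\Pi\tilde u^\la\,d\mu\ :\ \mu\in\mathcal M_\la\Big\}.
\]
This set is nonempty and convex. By \eqref{ula}, its elements are the integrals $\int\Pi(u^\la-\tilde u^\la)\,d\mu$, so $\Psi(\la)\subset B$.

The graph of $\Psi$ is closed. Indeed, let $\la_k\to\la$ and $\mu_k\in\mathcal M_{\la_k}$. Along a subsequence, $\mu_k$ converges weakly to a probability measure $\mu$. The generators and the displacements converge uniformly. Hence $\mu\in\mathcal M_\la$, and $\int\Pi\tilde u^{\la_k}\,d\mu_k\to\int\Pi\tilde u^\la\,d\mu$ along that subsequence.

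So there is $\bar\la\in B$ with $\bar\la\in\Psi(\bar\la)$. This says exactly that $\tilde u^{\bar\la}$ is balanced. By \eqref{ula}, $|\tilde u^{\bar\la}|_l\le\e+C|\bar\la|\le C\e$. If $\e_0$ is small, Theorem~\ref{thm:single} applies to $\tilde u^{\bar\la}$ and provides $h$.
\end{proof}

\appendix
\section{Standard estimates in $C^r$ norms}\label{app}

These are the calculus inequalities used in Section 3; see \cite[Appendix A]{Hormander} and \cite[Part II, Sections 1 and 2]{Hamilton}. Here $f,g,v\in C^\infty(M,\h)$.

\emph{Smoothing and interpolation.} There are linear operators $S_t$, $t\ge1$, such that for $0\le q\le r$,
\begin{equation}\label{smooth}
|S_tf|_r\le C_rt^{r-q}|f|_q,\qquad |f-S_tf|_q\le C_rt^{q-r}|f|_r.
\end{equation}
Writing $f=S_tf+(f-S_tf)$, and then optimizing in $t$, gives
\begin{equation}\label{interp}
|f|_q\le C_r\big(t^q|f|_0+t^{q-r}|f|_r\big),\qquad |f|_r^2\le C_r|f|_0\,|f|_{2r}.
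\end{equation}

\emph{Products.} For $r\ge0$,
\begin{equation}\label{prod}
\big|[f,g]\big|_r\le C_r\big(|f|_0|g|_r+|f|_r|g|_0\big),
\end{equation}
where the bracket is taken pointwise in $\h$.

\emph{Composition and inversion.} If $\kappa$ is small and $|v|_1\le\kappa$, then $E_v$ is a diffeomorphism and
\begin{equation}\label{comp}
|f\circ E_v^{\pm1}|_r\le C_r\big(|f|_r+|f|_1|v|_r\big)\qquad(r\ge1).
\end{equation}
This is the usual estimate for composition with a map bounded in $C^1$, combined with the usual bound $C_r(1+|v|_r)$ for the $C^r$ norms of $E_v$ and $E_v^{-1}$ in a fixed finite atlas. Finally, the mean value theorem along $s\mapsto x\exp(sv(x))$ gives
\begin{equation}\label{mvt}
|f\circ E_v-f|_0\le C|f|_1|v|_0.
\end{equation}

\end{document}
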